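\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\cI{{\mathcal I}}
\def\cJ{{\mathcal J}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title{Elementary proofs for multiplicities of graded families of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cutkosky has shown, using intersection products on blowups, that multiplicities and mixed multiplicities of graded families of $m_R$-primary ideals exist as limits on every Noetherian local ring $R$. We deduce this from a single containment of ideals, using only that multiplicity is monotone and homogeneous. We also give short proofs, in the same generality, of the Rees theorem and the Minkowski equality for graded families. Intersection theory, Izumi's theorem and Okounkov bodies are not used. In particular, the Minkowski equality no longer depends on convex geometry.
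\end{abstract}

\maketitle

\section{Introduction}

We fix a Noetherian local ring $R$, with maximal ideal $m_R$, residue field $k$ and dimension $d$, and write $\ell$ for length. For an $m_R$-primary ideal $I$ and a finitely generated $R$-module $M$, put
$$
e(I;M)=\lim_{n\to\infty}d!\,\frac{\ell(M/I^nM)}{n^d},\qquad e(I)=e(I;R).
$$
Two properties are immediate from the definition: $e(I^n)=n^de(I)$ for $n>0$, and $e(J)\le e(I)$ when $I\subset J$. By a graded $m_R$-family we mean a sequence of ideals $\cI=\{I_n\}_{n\ge0}$, with $I_0=R$ and the other terms $m_R$-primary, satisfying $I_mI_n\subset I_{m+n}$. It is not required to be decreasing.

The main theorem of \cite{C} states that the sequence $e(I_n)/n^d$ converges, with no hypothesis on $R$.

\begin{Theorem}[Theorem 1.3 of \cite{C}]\label{limit}
For every graded $m_R$-family $\cI$, the limit
$$
e(\cI)=\lim_{n\to\infty}\frac{e(I_n)}{n^d}
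$$
exists, and is equal to $\inf_{p>0}e(I_p)/p^d$.
\end{Theorem}

\begin{proof}
Fix $p>0$. The ideals $I_0,\ldots,I_{p-1}$ all contain a power of $m_R$, so they all contain $I_p^c$ for some $c>0$. Writing $n=qp+s$ with $0\le s<p$, we have $I_p^{q+c}\subset I_p^qI_s\subset I_n$. That is,
\begin{equation}\label{absorb}
I_p^{\lfloor n/p\rfloor+c}\subset I_n\quad\mbox{for all }n.
\end{equation}
Thus $e(I_n)\le (n/p+c)^de(I_p)$, and $\limsup_n e(I_n)/n^d\le e(I_p)/p^d$. Taking the infimum over $p$ proves the theorem.
\end{proof}

Such limits were first studied by Ein, Lazarsfeld and Smith \cite{ELS} and by Musta\c{t}\u{a} \cite{Mus}. Two proofs of Theorem \ref{limit} appear in \cite{C}. One uses the volume $=$ multiplicity formula, and hence Okounkov bodies. The other estimates intersection products on the blowups of the $I_n$. The shortest earlier proof that we know is that of \cite[Corollary 1.5]{Mus}, which is written for regular local rings containing a field but is valid in general. There, Teissier's Minkowski inequality shows that $e(I_n)^{1/d}$ is subadditive, and Fekete's lemma is applied.

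The proof above is the usual proof of Fekete's lemma, except that the remainder $I_s$ is absorbed into a power of $I_p$ before multiplicities are taken. This makes the Minkowski inequality unnecessary. The absorption is itself borrowed from \cite[Lemma 1.10]{Mus}, where it serves to bound the lengths $\ell(R/I_n)$.

The remainder of the paper treats the other principal theorems of \cite{C}. They are trivial for $d=0$, so we assume from now on that $d\ge1$.

\subsection{Mixed multiplicities of graded $m_R$-families}
The containment (\ref{absorb}) can be used in several variables at once. The mixed multiplicities of ideals which appear below are recalled in Section \ref{SecMult}.

\begin{Theorem}[Theorems 1.6, 2.3 and 3.4 of \cite{C}]\label{mixed}
Let $\cI(1),\ldots,\cI(r)$ be graded $m_R$-families and $M$ a finitely generated $R$-module.
\begin{enumerate}
\item[1)] If $d_1,\ldots,d_r\in\ZZ_{\ge0}$ have sum $d$, then the limit
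$$
e(\cI(1)^{[d_1]},\ldots,\cI(r)^{[d_r]};M)=
\lim_{n_1,\ldots,n_r\to\infty}\frac{e(I(1)_{n_1}^{[d_1]},\ldots,I(r)_{n_r}^{[d_r]};M)}{n_1^{d_1}\cdots n_r^{d_r}}
$$
exists, and is the infimum of these quotients over $n_1,\ldots,n_r>0$.
\item[2)] For all $n_1,\ldots,n_r\in\ZZ_{\ge0}$,
\begin{multline*}
\lim_{m\to\infty}\frac{e(I(1)_{mn_1}\cdots I(r)_{mn_r};M)}{m^d}\\
=\sum_{d_1+\cdots+d_r=d}\frac{d!}{d_1!\cdots d_r!}\,
e(\cI(1)^{[d_1]},\ldots,\cI(r)^{[d_r]};M)\,n_1^{d_1}\cdots n_r^{d_r}.
\end{multline*}
\end{enumerate}
\end{Theorem}

For $M=R$, the quotients in 1) are the negatives of the intersection numbers in \cite[Theorem 2.3]{C}, by \cite[Theorem 5.2]{CM}. So 1) is that theorem in algebraic notation. When the nilradical of the completion $\hat R$ has dimension less than $d$, mixed multiplicities were constructed earlier with Okounkov bodies, in \cite{CSS} for filtrations and in \cite{CRM} for graded families.

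\subsection{Valuations, saturation and Rees's Theorem}
An $m_R$-valuation consists of a prime $P\ne m_R$ and a valuation $v$ of the quotient field of $R/P$, with value group $\ZZ$, which is nonnegative on $R/P$, is positive on $m_R/P$, and has residue field of transcendence degree $d-1$ over $k$. We view $v$ as a function on $R$ which is infinite on $P$. The set of these valuations is denoted by $V(R)$. Put $v(I)=\min\{v(f)\mid f\in I\}$ and
\begin{equation}\label{vlim}
v(\cI)=\lim_{n\to\infty}\frac{v(I_n)}{n}=\inf_{n>0}\frac{v(I_n)}{n};
\end{equation}
see Proposition \ref{general}. Following \cite{BLQ} and \cite{C}, the saturation $\tilde\cI$ is the filtration with $\tilde I_0=R$ and
$$
\tilde I_n=\{f\in m_R\mid v(f)\ge nv(\cI)\mbox{ for all }v\in V(R)\}\quad\mbox{for }n>0.
$$
It is a graded $m_R$-family containing $\cI$. The containment gives $v(\tilde\cI)\le v(\cI)$ and the definition gives the opposite inequality. Therefore
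\begin{equation}\label{sat}
\tilde\cI=\tilde\cJ\quad\mbox{if and only if}\quad v(\cI)=v(\cJ)\mbox{ for all }v\in V(R).
\end{equation}

\begin{Theorem}[Theorem 1.12 of \cite{C}]\label{rees}
Let $\cI\subset\cJ$ be graded $m_R$-families. Then $e(\cI)=e(\cJ)$ if and only if $\tilde\cI=\tilde\cJ$. Consequently, $\tilde\cI$ is the largest graded $m_R$-family which contains $\cI$ and has multiplicity $e(\cI)$.
\end{Theorem}

This extension of Rees's theorem \cite{R1} is due to Blum, Liu and Qi \cite{BLQ} for filtrations on analytically irreducible rings. Our proof, in Section \ref{SecRees}, retains their outline. In one direction we replace Izumi's theorem by a count of monomials. In the other we replace an iterated approximation of intersection numbers by one use of the Minkowski inequality for ideals.

\subsection{Minkowski inequality and equality}
Let $\cI\cJ=\{I_nJ_n\}$. The inequality $e(\cI\cJ)^{1/d}\le e(\cI)^{1/d}+e(\cJ)^{1/d}$ follows from the case of ideals by taking limits. Equality is characterized as follows.

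\begin{Theorem}[Theorems 1.16 and 1.17 of \cite{C}]\label{mink}
Let $d\ge2$, and let $\cI$ and $\cJ$ be graded $m_R$-families. The following are equivalent.
\begin{enumerate}
\item[1)] $e(\cI\cJ)^{1/d}=e(\cI)^{1/d}+e(\cJ)^{1/d}$.
\item[2)] $e(\cJ)^{1/d}v(\cI)=e(\cI)^{1/d}v(\cJ)$ for all $v\in V(R)$.
\end{enumerate}
When $e(\cJ)>0$, they are also equivalent to
\begin{enumerate}
\item[3)] There is $c\in\RR_{\ge0}$ with $v(\cI)=cv(\cJ)$ for all $v\in V(R)$.
\end{enumerate}
\end{Theorem}

In \cite{C}, condition 3) is phrased, as in (\ref{sat}), as an equality between the saturations of $\cI$ and of the twist of $\cJ$ by $c$.

For ideals, the equality case was settled by Teissier \cite{T2}, Rees and Sharp \cite{RS} and Katz \cite{Ka}, by way of dimension two. For families, the proofs in \cite{BLQ} and \cite{C} rest on \cite[Theorem 10.3]{C1}, which uses Okounkov bodies and the equality case of the Brunn--Minkowski theorem. In Section \ref{SecMink} we use instead the inequality
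$$
e(IJ)+2^de(I+J)\le e(I(I+J))+e(J(I+J))
$$
for $m_R$-primary ideals, together with the strict convexity of $t^d$. We have not found this argument in the literature.

\section{Multiplicities of graded $m_R$-families}\label{SecMult}

We begin with the textbook facts on mixed multiplicities that will be needed. Let $I_1,\ldots,I_r$ be $m_R$-primary ideals. By \cite[Theorem 17.4.2 and Definition 17.4.3]{HS}, for large $n_1,\ldots,n_r$ the length $\ell(M/I_1^{n_1}\cdots I_r^{n_r}M)$ is a polynomial of total degree at most $d$, whose part of degree $d$ is
\begin{equation}\label{top}
\sum_{d_1+\cdots+d_r=d}e(I_1^{[d_1]},\ldots,I_r^{[d_r]};M)\,\frac{n_1^{d_1}\cdots n_r^{d_r}}{d_1!\cdots d_r!}.
\end{equation}
This defines the mixed multiplicities; we omit $M$ when $M=R$. They are nonnegative, an ideal with $d_j=0$ may be left out, and $e(I^{[d-i]},I^{[i]})=e(I)$. From (\ref{top}) we see that replacing $I_j$ by $I_j^n$ multiplies a mixed multiplicity by $n^{d_j}$, and that
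\begin{equation}\label{expand}
e(I_1\cdots I_r;M)=\sum_{d_1+\cdots+d_r=d}\frac{d!}{d_1!\cdots d_r!}\,e(I_1^{[d_1]},\ldots,I_r^{[d_r]};M).
\end{equation}
Finally, a mixed multiplicity does not increase when the ideals are replaced by larger $m_R$-primary ideals \cite[Lemma 17.5.3]{HS}.

\begin{Proposition}\label{general}
Let $d_1,\ldots,d_r\in\ZZ_{\ge0}$, and let $\varphi$ be a nonnegative real function on $r$-tuples of $m_R$-primary ideals. Assume that $\varphi$ does not increase when the ideals are enlarged, and that
$$
\varphi(A_1^{n_1},\ldots,A_r^{n_r})=n_1^{d_1}\cdots n_r^{d_r}\varphi(A_1,\ldots,A_r)\quad\mbox{for }n_1,\ldots,n_r>0.
$$
Then for any graded $m_R$-families $\cI(1),\ldots,\cI(r)$, the quotient
$$
\frac{\varphi(I(1)_{n_1},\ldots,I(r)_{n_r})}{n_1^{d_1}\cdots n_r^{d_r}}
$$
converges to its infimum as $n_1,\ldots,n_r\to\infty$.
\end{Proposition}

\begin{proof}
Fix $p_1,\ldots,p_r>0$, and take $c$ so large that (\ref{absorb}) holds for each pair $\cI(j)$, $p_j$. Then
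$$
\frac{\varphi(I(1)_{n_1},\ldots,I(r)_{n_r})}{n_1^{d_1}\cdots n_r^{d_r}}
\le \varphi(I(1)_{p_1},\ldots,I(r)_{p_r})\prod_{j=1}^r\left(\frac1{p_j}+\frac c{n_j}\right)^{d_j}.
$$
So the limit superior of the quotient is at most its value at $(p_1,\ldots,p_r)$, which was arbitrary.
\end{proof}

The case $r=d_1=1$, $\varphi=v$ gives (\ref{vlim}).

\begin{proof}[Proof of Theorem \ref{mixed}]
Statement 1) is Proposition \ref{general} for the function $\varphi(A_1,\ldots,A_r)=e(A_1^{[d_1]},\ldots,A_r^{[d_r]};M)$. In 2), discarding a family with $n_j=0$ changes neither side, and both sides vanish if all $n_j$ are zero. So assume that all $n_j$ are positive. Expand $e(I(1)_{mn_1}\cdots I(r)_{mn_r};M)$ by (\ref{expand}), divide by $m^d$, and apply 1) to each term.
\end{proof}

\section{Rees's Theorem}\label{SecRees}

This section and the next use three further classical results about ideals.

\begin{enumerate}
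\item[(A)] The associativity formula \cite[Theorem 11.2.4]{HS}: for $m_R$-primary $I$,
$$
e(I)=e(I\hat R)=\sum_Q\ell(\hat R_Q)\,e(I(\hat R/Q)),
$$
where $Q$ runs over the primes of $\hat R$ with $\dim\hat R/Q=d$.
\item[(B)] The Minkowski inequalities of Teissier \cite{T1} and Rees and Sharp \cite{RS}; see \cite[Theorem 17.7.2 and Corollary 17.7.3]{HS}. For $m_R$-primary $I,J$ and $0\le i\le d$,
$$
e(I^{[d-i]},J^{[i]})^d\le e(I)^{d-i}e(J)^i,\qquad e(IJ)^{1/d}\le e(I)^{1/d}+e(J)^{1/d}.
$$
\item[(C)] Abhyankar's inequality \cite[Theorem 6.6.7]{HS}: if a nontrivial valuation of the quotient field of a Noetherian local domain $D$ dominates $D$, then the residue field extension has transcendence degree at most $\dim D-1$.
\end{enumerate}

Our first lemma shows that a gap between values forces a gap between multiplicities. Multiplying by powers of an element of small value is an idea from \cite[Proposition 3.12]{BLQ}, and counting monomials in residually independent elements is a standard device of valuation theory.

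\begin{Lemma}\label{gap}
For each $v\in V(R)$ there is an integer $a>0$ such that
$$
e(I)-e(J)\ge\left(\frac{v(I)-v(J)}{a}\right)^d
$$
for all $m_R$-primary ideals $I\subset J$. Hence, for graded $m_R$-families $\cI\subset\cJ$,
\begin{equation}\label{gapfam}
e(\cI)-e(\cJ)\ge\left(\frac{v(\cI)-v(\cJ)}{a}\right)^d.
\end{equation}
\end{Lemma}

\begin{proof}
Choose $d-1$ units of the valuation ring whose residues are algebraically independent over $k$. Over a common denominator, they are $x_2/x_1,\ldots,x_d/x_1$ with $x_1,\ldots,x_d\in m_R\setminus P$, where $P$ is the prime of $v$. The $x_i$ have a common value $a>0$. By algebraic independence, if $F$ is a form of degree $j$ over $R$ which has a unit coefficient, then $v(F(x_1,\ldots,x_d))=ja$.

Let $\delta=(v(I)-v(J))/a\ge0$, and choose $f\in J$ with $v(f)=v(J)$. For fixed $n$, the ideals $N_i=\{g\in J^n\mid v(g)\ge i\}$ form a chain
$$
J^n=N_{nv(J)}\supset N_{nv(J)+1}\supset\cdots\supset N_{nv(I)}\supset I^n,
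$$
and each $N_i/N_{i+1}$ is a $k$-vector space. If $0\le j<n\delta$, then $i=nv(J)+ja$ is less than $nv(I)$. By the first paragraph, the products of $f^n$ with the monomials of degree $j$ in $x_1,\ldots,x_d$ are linearly independent in $N_i/N_{i+1}$. Summing over $j$,
$$
\ell(R/I^n)-\ell(R/J^n)=\ell(J^n/I^n)\ge\binom{\lceil n\delta\rceil+d-1}{d}\ge\frac{(n\delta)^d}{d!}.
$$
Thus $e(I)-e(J)\ge\delta^d$. To obtain (\ref{gapfam}), apply this to $I_n\subset J_n$, divide by $n^d$ and let $n\to\infty$.
\end{proof}

The next lemma is a form of the classical degree formula of Rees \cite{R2} and Rees and Sharp \cite{RS}; see also \cite{CM}. We include a proof, since we need it on an arbitrary Noetherian local ring.

\begin{Lemma}\label{degree}
Let $L$ be an $m_R$-primary ideal. There are $v_1,\ldots,v_s\in V(R)$ and $c_1,\ldots,c_s>0$ such that
$$
e(L^{[d-1]},I^{[1]})=\sum_{i=1}^s c_iv_i(I)\quad\mbox{for all $m_R$-primary ideals }I.
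$$
\end{Lemma}

\begin{proof}
The Rees algebra $S=R[Lt]$ has dimension at most $d+1$, and $S/m_RS$ has dimension $d$. Let $P_1,\ldots,P_u$ be the minimal primes of $m_RS$ with $\dim S/P_i=d$. Let $\delta_i>0$ be the degree of the standard graded $k$-algebra $S/P_i$, and put $A_i=S_{P_i}$. Then $\dim A_i\le1$, and $m_RA_i$ is primary to the maximal ideal of $A_i$.

A graded prime filtration of $S/I^qS=\bigoplus_nL^n/I^qL^n$ shows that
$$
\lim_{n\to\infty}\frac{(d-1)!}{n^{d-1}}\,\ell(L^n/I^qL^n)=\sum_i\delta_i\,\ell(A_i/I^qA_i).
$$
Since $\ell(L^n/I^qL^n)=\ell(R/L^nI^q)-\ell(R/L^n)$, formula (\ref{top}) shows that for large $q$ the left side is $q\,e(L^{[d-1]},I^{[1]})$ plus a constant independent of $q$. Dividing by $q$ and letting $q\to\infty$, we get
$$
e(L^{[d-1]},I^{[1]})=\sum_{\dim A_i=1}\delta_i\,e(IA_i).
$$

Let $A=A_i$ have dimension one. By (A), $e(IA)$ is a fixed positive linear combination of the numbers $e(ID)$, where $D=\hat A/Q$ and $Q$ runs over the minimal primes of $\hat A$. Each $D$ is a complete local domain of dimension one. Its normalization $W$ is therefore a discrete valuation ring, and $W/D$ has finite length. If $w$ is the valuation of $W$ and $b$ is the degree of the residue field extension of $D\subset W$, then $e(ID)=e(ID;W)=b\,w(I)$.

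It remains to check that $w$ restricts on $R$ to a positive multiple of an element of $V(R)$. The map $R\to W$ is local. Its kernel $P$ is not $m_R$, because $m_RA$ is primary to the maximal ideal of $A$. Choose $x_1,\ldots,x_d\in L$ so that $x_1t,\ldots,x_dt$ are algebraically independent over $k$ in $S/P_i$. Then $x_1t$ is a unit of $A$, and
$$
x=\frac{xt}{x_1t}\,x_1\quad\mbox{in $A$, for all }x\in L.
$$
So $LA=x_1A$, and $x_1\notin P$. Moreover, for $2\le j\le d$, the element $x_j/x_1$ of the quotient field of $R/P$ is the image in $W$ of the unit $x_jt/x_1t$ of $A$. These $d-1$ units have algebraically independent residues over $k$. Hence the restriction of $w$ to the quotient field of $R/P$ has residual transcendence degree at least $d-1$, and exactly $d-1$ by (C).
\end{proof}

The case $\lambda=1$ of the following proposition is \cite[Theorem 7.4]{C}, which extends \cite[Proposition 3.13]{BLQ}. As in those proofs, we hold one ideal fixed so that only finitely many valuations matter.

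\begin{Proposition}\label{compare}
Let $\cI$ and $\cJ$ be graded $m_R$-families and let $\lambda>0$. If $\lambda v(\cJ)\le v(\cI)$ for all $v\in V(R)$, then $\lambda e(\cJ)^{1/d}\le e(\cI)^{1/d}$.
\end{Proposition}

\begin{proof}
We may assume that $e(\cJ)>0$. By Theorem \ref{mixed} for the pair $\cJ,\cJ$, the infimum of $e(J_p^{[d-1]},J_n^{[1]})/(p^{d-1}n)$ over $p,n>0$ is the limit along $p=n$, which is $e(\cJ)$. Fix $p$, and take $v_i$ and $c_i$ from Lemma \ref{degree} for $L=J_p$. Then
\begin{align*}
\lambda p^{d-1}e(\cJ)&\le\lambda\lim_{n\to\infty}\frac{e(J_p^{[d-1]},J_n^{[1]})}{n}
=\lambda\sum_ic_iv_i(\cJ)\le\sum_ic_iv_i(\cI)\\
&=\lim_{n\to\infty}\frac{e(J_p^{[d-1]},I_n^{[1]})}{n}\le e(J_p)^{(d-1)/d}e(\cI)^{1/d},
\end{align*}
the last step being (B). Dividing by $p^{d-1}$ and letting $p\to\infty$ gives $\lambda e(\cJ)\le e(\cJ)^{(d-1)/d}e(\cI)^{1/d}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rees}]
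Since $\cI\subset\cJ$, we have $v(\cI)\ge v(\cJ)$ for all $v\in V(R)$. If $e(\cI)=e(\cJ)$, these are equalities by (\ref{gapfam}). Conversely, if they are all equalities, then $e(\cI)=e(\cJ)$ by Proposition \ref{compare}, applied in both directions with $\lambda=1$. With (\ref{sat}), this proves the first assertion. The second follows because $v(\tilde\cI)=v(\cI)$ for all $v$, and $\cJ\subset\tilde\cJ$.
\end{proof}

\section{Minkowski inequality and equality}\label{SecMink}

The following lemma is an inclusion--exclusion estimate. Its proof uses a theorem of Rees \cite{R3} (see also \cite[Theorem 9.1.2]{HS}): if $N$ is an ideal in an analytically unramified local ring, then there is an integer $h\ge0$ such that the integral closure $\overline{N^n}$ is contained in $N^{n-h}$ for all $n\ge h$.

\begin{Lemma}\label{sum}
Let $I$ and $J$ be $m_R$-primary ideals, and let $K=I+J$. Then
$$
e(IJ)+2^de(K)\le e(IK)+e(JK).
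$$
\end{Lemma}

\begin{proof}
The inequality is linear in the multiplicities, so by (A) we may assume that $R$ is a complete local domain. Put $A=(IK)^n$ and $B=(JK)^n$. Clearly $A+B\subset K^{2n}$.

Let $V$ be a valuation ring between $R$ and its quotient field. Then $KV$ is $IV$ or $JV$, so one of $AV$ and $BV$ equals $(IJ)^nV$. By the valuative criterion for integral closure and Rees's theorem just quoted,
$$
A\cap B\subset\overline{(IJ)^n}\subset(IJ)^{n-h}
$$
for $n\ge h$, with $h$ independent of $n$. Therefore
\begin{align*}
\ell(R/A)+\ell(R/B)&=\ell(R/(A\cap B))+\ell(R/(A+B))\\
&\ge\ell(R/(IJ)^{n-h})+\ell(R/K^{2n}).
\end{align*}
Multiply by $d!/n^d$ and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mink}]
Write $\alpha=e(\cI)^{1/d}$, $\beta=e(\cJ)^{1/d}$ and $e_i=e(\cI^{[d-i]},\cJ^{[i]})$. By Theorem \ref{mixed} and (B),
\begin{equation}\label{binom}
e_i\le\alpha^{d-i}\beta^i\quad\mbox{and}\quad e(\cI\cJ)=\sum_{i=0}^d\binom di e_i\le(\alpha+\beta)^d.
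\end{equation}

Suppose first that $\alpha=0$. Applying (\ref{gapfam}) to $\cI$ and the family whose terms of positive index are all $m_R$, we find that $v(\cI)=0$ for all $v\in V(R)$. So 2) holds, and 3) holds with $c=0$. Also 1) holds, since $\beta\le e(\cI\cJ)^{1/d}\le\alpha+\beta$. By symmetry, 1) and 2) hold when $\beta=0$. We may therefore assume that $\alpha$ and $\beta$ are positive. Then 2) implies 3), with $c=\alpha/\beta$.

Assume 3). For every $c'>c$ we have $v(\cI)/c'\le v(\cJ)$ for all $v$, so $\alpha\le c'\beta$ by Proposition \ref{compare}. Thus $\alpha\le c\beta$. Since $v(\cI\cJ)=(1+c)v(\cJ)$, the same proposition gives $e(\cI\cJ)^{1/d}\ge(1+c)\beta\ge\alpha+\beta$. With (\ref{binom}), this proves 1).

Finally, assume 1). Then (\ref{binom}) forces $e_i=\alpha^{d-i}\beta^i$ for all $i$. Consider the ideals
$$
A_n=I_{\lceil n/\alpha\rceil},\qquad B_n=J_{\lceil n/\beta\rceil},\qquad K_n=A_n+B_n;
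$$
we do not need them to form graded families. By Theorem \ref{mixed}, the quotient $e(A_n^{[d-i]},B_n^{[i]})/n^d$ tends to $e_i/(\alpha^{d-i}\beta^i)=1$ for every $i$. Hence, by (\ref{expand}),
$$
\frac{e(A_n)}{n^d}\to1,\qquad\frac{e(B_n)}{n^d}\to1,\qquad\frac{e(A_nB_n)}{n^d}\to2^d.
$$
Lemma \ref{sum} and (B) give
$$
e(A_nB_n)+2^de(K_n)\le\left(e(A_n)^{1/d}+e(K_n)^{1/d}\right)^d+\left(e(B_n)^{1/d}+e(K_n)^{1/d}\right)^d.
$$
The sequence $e(K_n)^{1/d}/n$ is bounded, as $A_n\subset K_n$. If $t\ge0$ is one of its limit points, then the last inequality yields $2^d+2^dt^d\le2(1+t)^d$, that is,
$$
\frac{1+t^d}{2}\le\left(\frac{1+t}{2}\right)^d.
$$
Since $d\ge2$, the function $x^d$ is strictly convex on $\RR_{\ge0}$, and so $t=1$. Thus $e(K_n)/n^d\to1$.

Now let $v\in V(R)$. By Lemma \ref{gap},
$$
0\le\frac{v(A_n)-v(K_n)}{n}\le a\left(\frac{e(A_n)-e(K_n)}{n^d}\right)^{1/d}\longrightarrow0,
$$
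and the same holds with $B_n$ in place of $A_n$. We conclude that
$$
\frac{v(\cI)}{\alpha}=\lim_{n\to\infty}\frac{v(A_n)}{n}=\lim_{n\to\infty}\frac{v(B_n)}{n}=\frac{v(\cJ)}{\beta},
$$
which is 2).
\end{proof}

\end{document}
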